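\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\eps=\varepsilon
\def\R{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\bL{{\mathbb L}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\na{\nabla}
\def\lam{\lambda}
\def\pa{\partial}
\def\f{\frac}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Stability of large solutions without uniform bounds]
{Stability of large solutions for the full compressible Navier-Stokes equations without uniform bounds on the density and the temperature}
\author{Claude}
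\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global strong solutions of the Navier-Stokes-Fourier system in $\R^3$ with large data. He, Huang and Wang proved that such a solution converges to equilibrium and is stable if $2\mu>\lambda$ and, uniformly in time, the temperature is bounded and the density is bounded in a H\"older space. For positive bulk viscosity we replace these three assumptions by the single condition $\|\rho(t)\|_{L^\infty}=O(t^{3/5})$, and obtain two results:
(1). The density and the temperature have uniform positive lower and upper bounds, and the solution converges to equilibrium in $H^2$. For integrable perturbations, the derivatives of order $0$, $1$ and $2$ decay at the optimal rates.
(2). Nearby data generate global solutions, which depend on the data in a Lipschitz way in $H^1$, uniformly in time.
For zero bulk viscosity the same results hold under a joint growth condition on the density and the temperature.
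\end{abstract}
\maketitle

\section{Introduction}
A viscous, heat-conducting perfect gas filling $\R^3$ obeys the Navier-Stokes-Fourier system
\begin{equation}\label{cns}
\left\{\begin{array}{l}
\pa_t\rho+\div(\rho u)=0,\\
\pa_t(\rho u)+\div(\rho u\otimes u)+\na P=\div\bS(u),\\
\pa_t(\rho E)+\div(\rho Eu+Pu)=\div(\bS(u)u)+\Delta T,\\
(\rho,u,T)\to(1,0,1)\quad\text{as }|x|\to\infty.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $T$. With the normalization of \cite{HHW},
$$P=\rho T,\qquad E=T+\tfrac12|u|^2,\qquad \bS(u)=\mu\bigl(\na u+(\na u)'\bigr)+\lam\div u\,I.$$
The viscosities are constant, with $\mu>0$ and nonnegative bulk viscosity $\zeta=\lam+\f23\mu$. Put $\cL u=\div\bS(u)$, $\Psi=\bS(u):\na u$ and $\dot\phi=D_t\phi=\pa_t\phi+u\cdot\na\phi$. For strong solutions, \eqref{cns} can be written as
\begin{equation}\label{fcns}
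\dot\rho+\rho\div u=0,\qquad \rho\dot u+\na P=\cL u,\qquad \rho\dot T+P\div u=\Psi+\Delta T.
\end{equation}

We consider two questions about a global solution with large data: (i). Must it converge to equilibrium, and how fast? (ii). Is it stable?

Near equilibrium both were answered by Matsumura and Nishida \cite{MN1,MN2}. For data of small energy see Hoff \cite{Hoff} and Huang and Li \cite{HL}, and for adiabatic exponents close to one see Dai, Wu, Xu and Zhang \cite{DWXZ}. Large solutions need not be global: for certain adiabatic exponents, Gu and Huang \cite{GH} construct solutions which implode. For general global solutions, the results known to us assume bounds that are uniform in time. The closest one is due to He, Huang and Wang \cite{HHW}. They suppose that
\begin{equation}\label{old}
2\mu>\lam,\qquad \sup_{t\ge0}\|T(t)\|_{L^\infty}<\infty,\qquad \sup_{t\ge0}\|\rho(t)\|_{C^\alpha}<\infty\quad\text{for some }\alpha>0.
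\end{equation}
For integrable initial perturbations they deduce positive lower bounds for $\rho$ and $T$, decay in $H^1$ at the rate $(1+t)^{-3/4}$, and stability with a logarithmic modulus. Gao, Wei and Yao \cite{GWY} obtained the rate $(1+t)^{-5/4}$ for the gradient of these solutions. On the torus, Zhang and Zi \cite{ZZ} proved exponential convergence under uniform lower and upper bounds on $\rho$ and $T$. For the isentropic system, Wu and Zhong \cite{WZ} weakened the H\"older assumption of \cite{HHW1} to boundedness of the density, keeping the restriction $2\mu>\lam$. On finite time intervals, the continuation criterion of Feireisl, Wen and Zhu \cite{FWZ} needs no such restriction, but it asks for a Serrin-type bound on the temperature in addition to a bound on the density.

We show that uniform bounds need not be assumed. The density may be allowed to grow like $t^{3/5}$, and when $\zeta>0$ nothing need be assumed about the temperature. As in Leray's proof of eventual regularity \cite{Leray}, we look for a late time at which the solution is small. There are three obstacles.

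\smallskip
(1). The entropy identity controls $\Psi/T$, so it says little about $\na u$ where the gas is hot. We prove that a hot region must lose heat to its cooler surroundings, where the loss is detected by the entropy. To this end we truncate the thermal energy at a level which is chosen at each time by a minimization. The minimality bounds the work of the pressure below that level, and it forces a definite heat flux through that level (Proposition \ref{leak}).

\smallskip
(2). At the time so found the density may be large, and the pressure is not small in $L^2$. We prove that if $\rho\le m$ and the dissipation is small compared with $m^{-5/3}$, then $\rho\le m/8$ after a time of order $1/m$ (Proposition \ref{step}). This step can be iterated.

\smallskip
(3). Without a H\"older bound on $\rho$, the velocity is at first controlled only in the log-Lipschitz class. We recover a Lipschitz bound by propagating a logarithmic modulus of continuity of $1/\rho$ (Proposition \ref{grad}).

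\smallskip
Several tools are borrowed. Truncation of heat equations with integrable sources is classical \cite{BG}. The estimates for material derivatives follow Hoff \cite{Hoff}; see also \cite{SWZ,HL,HHW}. In (2) we use a localized form of an identity of Desjardins \cite{Des} and Lions \cite{Lions}. Once the solution is near equilibrium, we use the energy method of \cite{MN2} and Schonbek's Fourier splitting \cite{Sch}, much as in \cite{HHW,GWY}.

\medskip
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $x\lesssim y$ for $x\le Cy$. Integrals without a domain are over $\R^3$. We set
$$a=\rho-1,\qquad\theta=T-1,\qquad w=(u,\theta),\qquad U=(a,u,\theta),\qquad\nu=2\mu+\lam.$$
A \emph{global strong solution} is a solution with $U\in C([0,\infty);H^2)$ and $w\in L^2_{loc}([0,\infty);H^3)$, such that $\rho$ and $T$ have positive lower bounds on bounded time intervals. Its growth is measured by
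$$M(t)=\sup_{[t,2t]\times\R^3}\rho,\qquad
\Theta(t)=\begin{cases}1&\text{if }\zeta>0,\\ \sup_{[t,2t]\times\R^3}T&\text{if }\zeta=0.\end{cases}$$

Our first result describes the global dynamics.

\begin{thm}\label{main1}
Let $\mu>0$ and $2\mu+3\lam\ge0$. Let $(\rho,u,T)$ be a global strong solution of \eqref{cns} such that
\begin{equation}\label{Ass}
\liminf_{t\to\infty}\ t^{-1}M(t)^{\f53}\,\Theta(t)<\infty.
\end{equation}
Then the following statements hold, with positive constants $c,C$ depending on the solution.
\begin{enumerate}
\item (Lower and upper bounds) We have $c\le\rho\le C$ and $c\le T\le C$ on $[0,\infty)\times\R^3$.
\item (Uniform regularity and convergence) We have $\|U(t)\|_{H^2}\to0$ as $t\to\infty$, and
$$\sup_{t\ge0}\|U(t)\|_{H^2}^2+\int_0^\infty\bigl(\|\na a\|_{H^1}^2+\|\na w\|_{H^2}^2\bigr)\,dt\le C.$$
\item (Optimal decay) If $U_0\in L^1$, then
\begin{equation}\label{decay}
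\|\na^kU(t)\|_2\le C(1+t)^{-\f34-\f k2},\qquad k=0,1,2.
\end{equation}
If moreover $\int(a_0,\ \rho_0u_0,\ \rho_0\theta_0+\f12\rho_0|u_0|^2)\,dx\ne0$, then $\|\na^kU(t)\|_2\ge ct^{-\f34-\f k2}$ for large $t$.
\end{enumerate}
\end{thm}

\begin{rmk}
Condition \eqref{Ass} follows from \eqref{old}, and it is also necessary for (1). When $\zeta>0$ it holds as soon as $\|\rho(t)\|_\infty=O(t^{3/5})$. In that case every global strong solution either converges to equilibrium or satisfies $t^{-3/5}M(t)\to\infty$.
\end{rmk}

\begin{rmk}
In \cite{HHW} the constants are expressed through the assumed bounds and norms of the data, with $\theta_0$ measured in $H^1$. Here $\theta_0\in H^2$. Since \eqref{Ass} gives no information on any fixed time interval, our constants also depend on the solution on an initial interval.
\end{rmk}

\begin{rmk}
We do not know whether \eqref{Ass} can be dropped, and we do not claim that the exponent $3/5$ is optimal. One difficulty is that $(\rho,u,T)\mapsto(\kappa^2\rho,\kappa^{-1}u,\kappa^{-2}T)(t,\kappa x)$ preserves \eqref{fcns} and the time scale, but divides the entropy production by $\kappa$. This suggests that the entropy alone does not detect activity in ever denser and colder regions.
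\end{rmk}

Our second result is global-in-time stability.

\begin{thm}\label{main2}
Let $(\bar\rho,\bar u,\bar T)$ be as in Theorem \ref{main1}, and let $K>0$. There are $\eps_0,C>0$ such that, whenever
$$\|U_0\|_{H^2}\le K,\qquad\|U_0-\bar U_0\|_{H^1}\le\eps_0,$$
the system \eqref{cns} has a unique global strong solution with data $U_0$. This solution satisfies \eqref{Ass}, and
$$\sup_{t\ge0}\|U(t)-\bar U(t)\|_{H^1}\le C\|U_0-\bar U_0\|_{H^1}.$$
In particular, the data of the solutions in Theorem \ref{main1} form an open subset of $H^2$.
\end{thm}

\section{Global dynamics of the Navier-Stokes-Fourier system}
This section contains the proof of Theorem \ref{main1}. We first show that the solution approaches equilibrium and satisfies a dissipation inequality for large times. We then derive the decay rates.

\subsection{Uniform-in-time bounds and the dissipation inequality}
We shall often use the inequalities
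\begin{equation}\label{basic}
\Psi\ge\zeta(\div u)^2,\qquad\int\Psi\ge\mu\|\na u\|_2^2,\qquad\|\phi\|_6\lesssim\|\na\phi\|_2,\qquad\|\phi\|_\infty^2\lesssim\|\phi\|_6\|\na\phi\|_6.
\end{equation}
For a strong solution, $\dot u$ and $\dot T$ belong to $C_tL^2\cap L^2_{loc}H^1$, and $u$ has a Lipschitz flow. The energy identities below are justified at this regularity by mollification.

\subsubsection{Zero-order estimate}
Define the relative entropy and its production by
$$\cH(t)=\int\Bigl(\rho\ln\rho-\rho+1+\tfrac12\rho|u|^2+\rho(T-\ln T-1)\Bigr),\qquad D(t)=\int\Bigl(\f\Psi T+\f{|\na T|^2}{T^2}\Bigr).$$

\begin{prop}
Every global strong solution satisfies
\begin{equation}\label{entropy}
\cH(t)+\int_0^tD\,ds=\cH(0),\qquad |\{T(t)>2\}|\lesssim D(t)^3.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{fcns}, the potential, kinetic and thermal parts of $\cH$ have the derivatives
$$-\int(\rho-1)\div u,\qquad\int(P-1)\div u-\int\Psi,\qquad\int\Psi-\int(P-\rho)\div u-D.$$
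Their sum is $-D$. The second assertion follows from $\|\ln T\|_6^2\lesssim D$.
\end{proof}

To measure the hot part of the gas, let $g$ be the convex function given by
$$g(T)=0\ \ (T\le2),\qquad g(T)=\tfrac13(T-2)^3\ \ (2\le T\le3),\qquad g(T)=T-\tfrac83\ \ (T\ge3).$$
For $m\ge1$ put
$$\sigma=g(T),\qquad Z=\int\rho\sigma^2,\qquad A=\|\na u\|_2,\qquad f_m=D+\min\{A^2+mZ,\ m^{-1}\}.$$
The functions $Z$, $A$ and $f_m$ are continuous in time. We have $\sigma\le|\theta|$, $T\le3+\sigma$ and $T^2g'(T)\lesssim\sigma^{2/3}+\sigma^2$. Moreover,
\begin{equation}\label{sigma}
\rho\dot\sigma-\Delta\sigma=g'(T)(\Psi-P\div u)-g''(T)|\na T|^2.
\end{equation}

The rescaled functions
\begin{equation}\label{scale}
(m^{-1}\rho,\ u,\ T)(t_0+t/m,\ x/m)
\end{equation}
solve \eqref{fcns} with far-field density $\rho_\infty=1/m$. This change multiplies $D$, $A^2$ and $\|\na T\|_2^2$ by $m$, multiplies $Z$ by $m^2$, and preserves $\|\sqrt\rho\dot u\|_2$. In particular, the function $f_1$ of the rescaled solution is $mf_m$.

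\subsubsection{First-order estimate without a bound on the temperature}
The next proposition replaces the bound $A^2\lesssim\|T\|_\infty D$.

\begin{prop}\label{leak}
Let $\zeta>0$, and suppose that $\rho\le m$ on $I\times\R^3$, where $I$ is a compact interval. Then
\begin{equation}\label{leakest}
\int_If_m\,dt\le C(\mu,\lam)\Bigl(\int_ID\,dt+m^{-2}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{scale} we may assume that $m=1$. The value of the far-field density will play no role.

{\it Step 1: Choice of the truncation level.} For $0<k<\infty$ and $s\ge0$ let
$$h_k(s)=\int_0^s\min\{1,(2-r/k)_+\}\,dr,$$
and let $h_0=0$, $h_\infty(s)=s$. Thus $h_k(s)=s$ for $s\le k$ and $h_k(s)=\f32k$ for $s\ge2k$. If $j\le k$, then $h_k-h_j$ is nonnegative and nondecreasing. Define
$$y(t,k)=\int\rho\,h_k(\sigma),\qquad W(t)=\min_{0\le k\le\infty}\bigl\{y(t,k)+(1+k)^{-2}\bigr\}.$$
Since $\sigma\le\theta^2\in L^1$, the function $y(t,\cdot)$ is continuous on $[0,\infty]$, and the minimum is attained. The choice $k=0$ shows that $0\le W\le1$.

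Each $y(\cdot,k)$ is $C^1$, and $\pa_ty=\int h_k'(\sigma)g'(T)\rho\dot T$ is bounded on $I$ uniformly in $k$. Hence $W$ is Lipschitz. Fix an interior point $t$ of $I$ at which $W$ is differentiable, and a minimizer $k$ at that time. The function $y(\cdot,k)-W$ has a minimum at $t$, so $W'(t)=\pa_ty(t,k)$. We insert \eqref{sigma} and use
$$\Psi-P\div u\ge\f\Psi2-\f{P^2}{2\zeta},\qquad P^2\le\rho T^2,\qquad\int g''(T)|\na T|^2\lesssim D.$$
This gives
\begin{equation}\label{W1}
W'\ge\f12\int h_k'(\sigma)g'(T)\Psi+Q-C\int_{\{\sigma<2k\}}\rho(\sigma^{\f23}+\sigma^2)-CD,
\end{equation}
where $Q=k^{-1}\int_{\{k<\sigma<2k\}}|\na\sigma|^2$ if $0<k<\infty$, and $Q=0$ otherwise.

{\it Step 2: The work of the pressure.} Let $n(s)=\int_{\{\sigma>s\}}\rho$. By \eqref{entropy}, $n(s)\le n(0)\lesssim D^3$. For finite $s\in(0,k]$ we have $h_k(\sigma)-h_{s/2}(\sigma)\ge s/4$ on $\{\sigma>s\}$. The minimality of $k$ therefore yields
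$$\f s4\,n(s)\le y(t,k)-y(t,s/2)\le(1+s/2)^{-2}.$$
Since $n$ is nonincreasing, it follows that
\begin{equation}\label{tail}
n(s)\lesssim\min\{D^3,s^{-3}\}\qquad\text{for }0<s<2k.
\end{equation}
Consequently
\begin{equation}\label{W2}
\int_{\{\sigma<2k\}}\rho\sigma^2\le2\int_0^{2k}s\,n(s)\,ds\lesssim\int_0^\infty s\min\{D^3,s^{-3}\}\,ds\lesssim D.
\end{equation}
On $\{\sigma<2k\}$ we have $\sigma\le2h_k(\sigma)$. As $y(t,k)\le1$, H\"older's inequality gives
$$\int_{\{\sigma<2k\}}\rho\sigma^{\f23}\le(2y(t,k))^{\f23}n(0)^{\f13}\lesssim D.$$
Thus \eqref{W1} becomes
\begin{equation}\label{W3}
W'+CD\ge\f12\int h_k'(\sigma)g'(T)\Psi+Q\ge0.
\end{equation}

{\it Step 3: The gain.} We claim that, with a larger $C$,
\begin{equation}\label{W4}
W'+CD\ge c\min\{A^2+Z,1\}.
\end{equation}

\underline{The case $k\le1$.} Comparison with the level $2$ gives $\f14-\f19\le y(t,2)\le3n(0)\lesssim D^3$. Hence $D\ge c$, and \eqref{W4} follows from \eqref{W3}.

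\underline{The case $1<k<\infty$.} Let $\phi=\min\{(\sigma/k-1)_+,1\}$. Then $h_{2k}(\sigma)-h_k(\sigma)\le2k\phi$ and $Q=k\|\na\phi\|_2^2$. Comparison with the level $2k$, together with \eqref{tail}, gives
$$\f5{36}k^{-2}\le(1+k)^{-2}-(1+2k)^{-2}\le2k\int\rho\phi\le2k\,n(k)^{\f56}\|\phi\|_6\lesssim k^{-\f32}\|\na\phi\|_2=k^{-2}Q^{\f12}.$$
Hence $Q\ge c$, and \eqref{W4} follows again.

\underline{The case $k=\infty$.} Now \eqref{W2} says that $Z\lesssim D$. Also $\mu A^2\le\int\Psi\le\int g'(T)\Psi+3D$. With \eqref{W3}, this proves \eqref{W4}.

Finally we integrate \eqref{W4} over $I$ and use $0\le W\le1$.
\end{proof}

\begin{rmk}\label{zero}
If $\rho\le m$ and $T\le\Theta$ at some time, where $\Theta\ge1$, then $f_m\lesssim\Theta D$ at that time for every $\zeta\ge0$. Indeed, $\mu A^2\le\Theta D$ and $mZ\lesssim m^2\Theta^2D^3$, so that $\min\{mZ,m^{-1}\}\le(mZ)^{1/3}m^{-2/3}\lesssim\Theta^{2/3}D$.
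\end{rmk}

\subsubsection{Regularity estimates for $u$ and $\theta$}
Here we allow any far-field density $\rho_\infty\in(0,1]$. Let $G=\nu\div u-(P-\rho_\infty)$ be the effective viscous flux, let $\omega=\curl u$, and put
$$X=\|\sqrt\rho\dot u\|_2^2+\|\na T\|_2^2,\qquad Y=\|\na\dot u\|_2^2+\|\sqrt\rho\dot T\|_2^2+\|\na^2T\|_2^2,$$
$$\Lambda=X+\|\rho-\rho_\infty\|_6^2,\qquad J=\int(P-\rho_\infty)\div u-\f12\int\Psi.$$

\begin{lem}\label{hoff}
On a time interval on which $\rho\le64$, there is an absolutely continuous function $X_1$ such that
\begin{gather}
\|\na u\|_6^2\lesssim\Lambda,\qquad\|\na(G,\omega,\theta)\|_2^2\lesssim X,\qquad\|\na(G,\omega,\theta)\|_6^2\lesssim Y,\label{ell}\\
cX-CA^{\f32}\Lambda^{\f34}\le X_1\le X+CA^{\f32}\Lambda^{\f34},\label{equiv}\\
X_1'+cY\lesssim A^2+A\Lambda^{\f32},\label{second}\\
|(A^2)'|+\bigl|\,\|\sqrt\rho\dot u\|_2^2-J'\bigr|\lesssim AY^{\f12}+A^2+A^{\f32}\Lambda^{\f34},\label{first}\\
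Z'+\|\na\sigma\|_2^2\lesssim(1+A\Lambda^{\f12})(A^2+Z).\label{Zest}
\end{gather}
The constants depend only on $\mu$ and $\lam$.
\end{lem}
\begin{proof}
Since $\rho\dot u=\na G-\mu\curl\omega$, we have $\|\na(G,\omega)\|_p\lesssim\|\rho\dot u\|_p$ for $p=2,6$. Also $\|\na u\|_6\lesssim\|(G,\omega,P-\rho_\infty)\|_6$ and $P-\rho_\infty=\rho\theta+\rho-\rho_\infty$. These facts give \eqref{ell}. Interpolation between $L^2$ and $L^6$ then gives
\begin{equation}\label{cubic}
\|\na u\|_3^2\lesssim A\Lambda^{\f12},\qquad\|\na u\|_{12/5}^2\lesssim A^{\f32}\Lambda^{\f14},\qquad\int\bigl(|\na u|^3+|\theta||\na u|^2\bigr)\lesssim A^{\f32}\Lambda^{\f34},
\end{equation}
and
$$\cR:=A^2+\|\na u\|_4^4+\|\na u\|_3^2\|\na T\|_2^2\lesssim A^2+A\Lambda^{\f32}.$$
Note that $\|\theta\na u\|_2^2+\|T\na u\|_2^2\lesssim\cR$. We shall also use
$$D_t\na u=\na\dot u+O(|\na u|^2),\qquad D_t\Psi=2\bS(u):\na\dot u+O(|\na u|^3),\qquad D_tP+P\div u=\rho\dot T.$$

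{\it Step 1: Estimate of $\dot u$ and $\dot T$.} Let $\Sigma=\bS(u)-PI$. Applying $\pa_t+\div(u\,\cdot\,)$ to $\rho\dot u=\div\Sigma$, we find
$$\rho D_t\dot u_i=\pa_j\bigl(D_t\Sigma_{ij}+\Sigma_{ij}\div u-\Sigma_{ik}\pa_ku_j\bigr).$$
The matrix in parentheses is $\bS(\dot u)-\rho\dot TI+O(|\na u|^2+P|\na u|)$. Testing with $\dot u$ gives
\begin{equation}\label{h1}
\f d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le C_1\bigl(\|\sqrt\rho\dot T\|_2^2+\cR\bigr),\qquad C_1\ge1.
\end{equation}
Next we test the temperature equation with $\dot T$. We have
\begin{gather*}
\Bigl|\int\na T\cdot\na\dot T-\f12\f d{dt}\|\na T\|_2^2\Bigr|\lesssim\|\na u\|_3\|\na T\|_2\|\na T\|_6\lesssim(\cR Y)^{\f12},\\
\Bigl|\int\Psi\dot T-\f d{dt}\int\Psi\theta\Bigr|=\Bigl|\int\theta(D_t\Psi+\Psi\div u)\Bigr|\lesssim\|\theta\na u\|_2\bigl(\|\na\dot u\|_2+\|\na u\|_4^2\bigr),
\end{gather*}
and $|\int P\dot T\div u|\lesssim(\cR Y)^{1/2}$. Therefore
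\begin{equation}\label{h2}
\f d{dt}\Bigl(\|\na T\|_2^2-2\int\Psi\theta\Bigr)+2\|\sqrt\rho\dot T\|_2^2\lesssim(\cR Y)^{\f12}+\cR.
\end{equation}
The equation itself gives $\|\na^2T\|_2^2\lesssim\|\sqrt\rho\dot T\|_2^2+\cR$. Hence \eqref{cubic}--\eqref{h2} and Young's inequality prove \eqref{equiv} and \eqref{second} for
$$X_1=C_1^{-1}\|\sqrt\rho\dot u\|_2^2+\|\na T\|_2^2-2\int\Psi\theta.$$

{\it Step 2: Estimate of $A$ and $J$.} We have $(A^2)'=2\int\na u:\na\dot u+O(\|\na u\|_3^3)$, and
\begin{align*}
\|\sqrt\rho\dot u\|_2^2&=\int(P-\rho_\infty)\div\dot u-\int\bS(u):\na\dot u\\
&=J'-\int(\rho\dot T-\rho_\infty\div u)\div u+\int(P-\rho_\infty)\pa_iu_j\pa_ju_i+O(\|\na u\|_3^3).
\end{align*}
Since $|P-\rho_\infty|\lesssim1+|\theta|$, \eqref{first} follows from \eqref{cubic}.

{\it Step 3: Estimate of $Z$.} We test \eqref{sigma} with $\sigma$ and use $g''\ge0$ and $T\le3+\sigma$. This gives
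$$\tfrac12Z'+\|\na\sigma\|_2^2\lesssim\|\sigma\|_6\|\na u\|_{12/5}^2+Z^{\f12}A+Z^{\f12}\|\sigma\|_6\|\na u\|_3.$$
Now \eqref{Zest} follows from \eqref{cubic} and Young's inequality.
\end{proof}

\subsubsection{Lowering the maximum of the density}
We return to a global strong solution of \eqref{cns}, and fix $L=70\nu$.

\begin{prop}\label{step}
There are $\eta_0\in(0,1)$ and $C_0>0$, depending only on $\mu$, $\lam$ and $\cH(0)$, with the following property. Let $m\ge64$, $0<\eta\le\eta_0$, $t_0\ge0$ and $L/m\le\tau\le3L/m$. Assume that
\begin{equation}\label{quiet}
\|\rho(t_0)\|_\infty\le m,\qquad\int_{t_0}^tf_m\,ds\le\eta\,m^{-\f53}(t-t_0)
\end{equation}
for all $t\in[t_0,t_0+\tau]$. Then, for all $t\in[t_0+L/m,\,t_0+\tau]$,
\begin{equation}\label{gain}
\|\rho(t)\|_\infty\le m/8,\qquad A(t)^2+X(t)\le C_0\,\eta^{\f38}m^{\f23}.
\end{equation}
\end{prop}
\begin{proof}
We work with the rescaled solution \eqref{scale}, and put $R=m^{2/3}$, $\delta=\eta/R$. Then $\rho_\infty\le\f1{64}$, $\rho(0)\le1$ and $\int_0^tf_1\,ds\le\delta t$ for $t\le m\tau$. By continuity, $A(0)^2+Z(0)\le\delta$. Let $t_*\in(0,m\tau]$ be the largest time such that
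\begin{equation}\label{boot}
\rho\le2,\qquad A\le1,\qquad tX(t)\le R\qquad\text{on }[0,t_*].
\end{equation}
We shall improve all three bounds. Below, $0<t\le t_*\le3L$, and constants depend only on $\mu$, $\lam$ and $\cH(0)$.

{\it Step 1: Consequences of the entropy bound.} We have $s\ln s-s+1\ge(s-1)^2/(4m)$ for $0<s\le2m$, and $\theta^2\lesssim T-\ln T-1+\sigma^2$. After rescaling, \eqref{entropy} therefore gives
\begin{equation}\label{large}
\|\rho-\rho_\infty\|_2^2\lesssim m^2=R^3,\qquad\|\rho-\rho_\infty\|_6^2\lesssim R,\qquad\|P-\rho_\infty\|_2^2\lesssim R^3+Z.
\end{equation}
In particular $\Lambda(t)\lesssim R/t$. Since $A\le1$, we also have $\int_0^t(A^2+D)\,ds\le\delta t$. We apply H\"older's inequality on the intervals $[2^{-j-1}t,2^{-j}t]$ and sum over $j\ge0$. As $\delta R=\eta$, we obtain
\begin{equation}\label{small}
\int_0^tA\Lambda^{\f12}\,ds\lesssim\eta^{\f12}t^{\f12},\qquad\int_0^tA^{\f32}\Lambda^{\f34}\,ds\lesssim\eta^{\f34}t^{\f14}.
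\end{equation}
Note that $\|\na T\|_2^2\le9D+\|\na\sigma\|_2^2$. Hence \eqref{Zest} and Gronwall's inequality yield
\begin{equation}\label{Zsmall}
Z(t)+\int_0^t\|\na T\|_2^2\,ds\lesssim\eta^{\f12}.
\end{equation}

{\it Step 2: Improving the bounds on $A$ and $X$.} By \eqref{equiv}, $|X_1(t)|\lesssim R/t$. By \eqref{small}, the integral of the right side of \eqref{second} over $[t/8,t]$ is at most $C\eta^{1/2}R/t$. Therefore
\begin{equation}\label{Yint}
\int_{t/8}^tY\,ds\lesssim\f Rt,\qquad\int_{t/8}^t(A+D^{\f12})Y^{\f12}\,ds\lesssim\Bigl(\delta t\cdot\f Rt\Bigr)^{\f12}=\eta^{\f12}.
\end{equation}
So the integral of the right side of \eqref{first} over $[t/8,t]$ is at most $C\eta^{1/2}$. Choose $s_1\in[t/8,t/4]$ and $s_2\in[t/2,t]$ with $A(s_i)^2\le2\delta$. Integrating $(A^2)'$ from $s_2$ to $t$, we get
\begin{equation}\label{Asmall}
A(t)^2\lesssim\eta^{\f12}.
\end{equation}
By \eqref{large}, $|J(s_i)|\lesssim R^{3/2}\delta^{1/2}=\eta^{1/2}R$. Integrating \eqref{first} from $s_1$ to $s_2$ and adding \eqref{Zsmall}, we find $\int_{t/4}^{t/2}X\,ds\lesssim\eta^{1/2}R$. Thus $X(s_3)\lesssim\eta^{1/2}R/t$ for some $s_3\in[t/4,t/2]$. By \eqref{Asmall}, the error terms in \eqref{equiv} are at most $C\eta^{3/8}R/t$ on $[s_3,t]$. Integrating \eqref{second} over this interval gives
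\begin{equation}\label{Xsmall}
tX(t)\lesssim\eta^{\f38}R.
\end{equation}

{\it Step 3: An identity along trajectories.} For $r\ge1$ let $(\phi)_r(x)$ be the average of $\phi$ over the ball $B_r(x)$. Let
$$\Gamma_r(x)=\Bigl(-\f1{4\pi|x|}+\f{3r^2-|x|^2}{8\pi r^3}\Bigr){\bf1}_{\{|x|<r\}},\qquad\psi=\pa_j\Gamma_r*(\rho u_j).$$
The kernel is $C^1$ across $|x|=r$, and $\Delta(\Gamma_r*\phi)=\phi-(\phi)_r$. It satisfies $|\na^k\Gamma_r(x)|\lesssim|x|^{-1-k}$ for $k=1,2$, uniformly in $r$. Convolving the momentum equation with $\na\Gamma_r$ gives $D_t\psi=G-(G)_r+F$, where
$$F(x)=\int\pa_i\pa_j\Gamma_r(x-y)\bigl(u_i(x)-u_i(y)\bigr)(\rho u_j)(y)\,dy.$$
Since $\nu D_t\ln\rho=-G-(P-\rho_\infty)$, it follows that
\begin{equation}\label{traj}
D_t(\nu\ln\rho+\psi)+\rho-\rho_\infty=(P-\rho_\infty)_r-\nu(\div u)_r+F-\rho\theta.
\end{equation}
By H\"older's inequality, $\|\psi\|_\infty\lesssim r^{1/2}A$ and $\|(\div u)_r\|_\infty\lesssim A$. To estimate $F$, we split the integral at $|x-y|=d$. We use $|u(x)-u(y)|\lesssim|x-y|^{1/2}\|\na u\|_6$ in the inner part and H\"older's inequality in the outer part. By \eqref{basic},
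$$\|F\|_\infty\lesssim\|u\|_\infty\inf_{d>0}\bigl(d^{\f12}\|\na u\|_6+d^{-\f12}\|u\|_6\bigr)\lesssim\|u\|_6\|\na u\|_6\lesssim A\Lambda^{\f12}.$$
Finally $-\rho\theta\le2\theta_-$, where $\theta_-=(1-T)_+\le|\ln T|$. Hence $\|\theta_-\|_\infty^2\lesssim D^{1/2}Y^{1/2}$ by \eqref{basic}. A dyadic summation of \eqref{Yint} gives $\int_0^t\|\theta_-\|_\infty\,ds\lesssim\eta^{1/4}$.

Fix a trajectory, write $\varrho(t)$ for the density on it, and put
$$\Phi(s,t)=\nu\ln\f{\varrho(t)}{\varrho(s)}+\int_s^t(\varrho-\rho_\infty)\,dt',\qquad0\le s\le t\le t_*.$$
Integrating \eqref{traj} and using the above bounds with \eqref{small}, we obtain, for every $r\ge1$,
\begin{equation}\label{Phi}
\Phi(s,t)\le\int_s^t\|(P-\rho_\infty)_r\|_\infty\,dt'+Cr^{\f12}\bigl(A(s)+A(t)\bigr)+C\eta^{\f14}.
\end{equation}

{\it Step 4: Two choices of the radius.} First take $r=1$. Since $|P-\rho_\infty|\le7+\rho\sigma$, \eqref{Zsmall} and \eqref{Asmall} give
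\begin{equation}\label{Phi1}
\Phi(s,t)\le C(t-s)+C\eta^{\f14}.
\end{equation}
Next take $r=\eta^{-1/4}R$. By \eqref{large}, $\|(P-\rho_\infty)_r\|_\infty\lesssim(R/r)^{3/2}=\eta^{3/8}$. Hence $\Phi(s,t)\le C\eta^{1/8}$ whenever $s$ and $t$ belong to the closed set
$$\cG=\{t\in[0,t_*]:\ RA(t)^2\le\eta^{\f12}\}.$$
By Chebyshev's inequality, $[0,t_*]\setminus\cG$ has measure at most $3L\eta^{1/2}$. If $[s,t]$ meets $\cG$, we cut it at its first and last points in $\cG$, and apply \eqref{Phi1} to the two outer pieces. Otherwise we apply \eqref{Phi1} to the whole interval. Since $\Phi$ is additive, for small $\eta_0$ we conclude that
\begin{equation}\label{Phi2}
\Phi(s,t)\le C\eta^{\f18}\le\nu\ln\tfrac32\qquad\text{for all }0\le s\le t\le t_*.
\end{equation}

{\it Step 5: Conclusion.} Suppose that $\varrho(s)\le b$ for some $b\ge\rho_\infty$. Then $\varrho\le\f32b$ on $[s,t_*]$. Indeed, if $\varrho(t)>b$, we apply \eqref{Phi2} from the last time before $t$ at which $\varrho=b$. The choice $b=1$, $s=0$ gives $\rho\le\f32$. Together with \eqref{Asmall} and \eqref{Xsmall}, this strictly improves \eqref{boot} if $\eta_0$ is small. Hence $t_*=m\tau$.

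If $\varrho>\f1{16}$ on all of $[0,L]$, then $\Phi(0,L)\ge-\nu\ln16+\f3{64}L>\nu\ln\f32$, contrary to \eqref{Phi2}. So the choice $b=\f1{16}$ gives $\rho\le\f18$ on $[L,m\tau]$. In the original variables, this bound, \eqref{Asmall} and \eqref{Xsmall} give \eqref{gain}.
\end{proof}

We now combine Propositions \ref{leak} and \ref{step}. This is the only place where \eqref{Ass} is used.

\begin{prop}\label{bounded}
Under the assumptions of Theorem \ref{main1}, we have $\rho\le64$ for all large $t$, and $A(t)^2+X(t)\to0$ as $t\to\infty$.
\end{prop}
\begin{proof}
We use the rising sun argument in the following form. Let $f\ge0$ be continuous on $[\alpha,\beta]$, let $\eps>0$, and let $t_0$ maximize $\int_\alpha^tf-\eps(t-\alpha)$ on $[\alpha,\beta]$. Then
\begin{equation}\label{sun}
t_0-\alpha\le\f1\eps\int_\alpha^\beta f,\qquad\int_{t_0}^tf\le\eps(t-t_0)\quad\text{for }t\in[t_0,\beta].
\end{equation}
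Fix $\eta_1\le\eta_0$ with $16C_0\eta_1^{3/8}\le1$.

{\it Step 1: A starting time.} Let $s\to\infty$ along a sequence on which $M(s)^{5/3}\Theta(s)\lesssim s$. Let $m_0$ be the least power of $8$ with $m_0\ge\max\{64,M(s)\}$. Since $M(s)\ge1$, we have $m_0\le64M(s)$. We use Proposition \ref{leak} if $\zeta>0$, and Remark \ref{zero} if $\zeta=0$. In both cases
$$\f{m_0^{5/3}}s\int_s^{2s}f_{m_0}\,dt\lesssim\int_s^{2s}D\,dt+\f1s\longrightarrow0.$$
Call a time $t_0$ \emph{$m$-quiet} if \eqref{quiet} holds with $\eta=\eta_1$ for all $t\in[t_0,2s]$. By \eqref{sun}, for large $s$ there is an $m_0$-quiet time in $[s,\f32s]$.

{\it Step 2: Descent.} Let $t_0\le2s-3L/m$ be $m$-quiet, with $m\ge512$, and put $\eps=\eta_1m^{-5/3}$. Let $t_1$ maximize $\int_{t_0}^tf_m-3\eps(t-t_0)$ on $[t_0+L/m,2s]$. The maximum is at least $-3\eps L/m$ and at most $-2\eps(t_1-t_0)$. Hence $t_1-t_0\le3L/(2m)$, and Proposition \ref{step} gives $\rho(t_1)\le m/8$. Since $f_{m/8}\le8f_m$ and $24\le8^{5/3}$,
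$$\int_{t_1}^tf_{m/8}\le24\eps(t-t_1)\le\eta_1(m/8)^{-\f53}(t-t_1)\qquad\text{for }t\in[t_1,2s].$$
Thus $t_1$ is $(m/8)$-quiet. The increments $3L/(2m)$ sum to less than $L$. For large $s$, iteration therefore gives a $64$-quiet time $t_2\in[s,\f32s+L]$. Put $\tau_0=L/64$. Proposition \ref{step} shows that $\rho\le8$ and $A^2+X\le1$ on $[t_2+\tau_0,t_2+3\tau_0]$.

{\it Step 3: Persistence.} Consider a time at which
\begin{equation}\label{trap}
\rho\le64,\qquad A^2+X\le2.
\end{equation}
Then $\|a\|_6$ is bounded by \eqref{entropy}, and $\|\na u\|_6+\|\theta\|_6$ is bounded by \eqref{ell}. Hence
$$A^2+Z\lesssim D+|\{T>2\}|^{\f23}\bigl(\|\na u\|_6^2+\|\theta\|_6^2\bigr)\lesssim D+D^2.$$
So $f_{64}\le C_2D$, where $C_2$ depends only on $\mu$, $\lam$ and $\cH(0)$.

Suppose now that \eqref{trap} holds on $[t-2\tau_0,t]$ and that, for some $\eta\le\eta_1$,
\begin{equation}\label{late}
C_2\int_{t-2\tau_0}^\infty D\le\eta\,64^{-\f53}\tau_0.
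\end{equation}
By \eqref{sun} there is $t_0\in[t-2\tau_0,t-\tau_0]$ such that \eqref{quiet} holds with $m=64$ up to time $t$. Proposition \ref{step} gives
\begin{equation}\label{better}
\rho(t)\le8,\qquad A(t)^2+X(t)\le16C_0\eta^{\f38}\le1.
\end{equation}
If $s$ is large enough, then \eqref{late} holds with $\eta=\eta_1$ for all $t\ge t_2+3\tau_0$. By continuity, \eqref{trap} then holds on $[t_2+\tau_0,\infty)$. Finally, for each $\eta>0$, \eqref{late} holds for all large $t$. Thus \eqref{better} shows that $A^2+X\to0$.
\end{proof}

\subsubsection{Estimate of $\na a$}
Call a function $b(t)\ge0$ \emph{negligible} if $\int_t^{t+1}b^2\,ds\to0$ as $t\to\infty$. If $b_1,b_2$ are negligible, $c>0$ and $y\ge0$, then
\begin{equation}\label{ode}
y'\le(b_1-c)y+b_2\ \text{ on }[t_1,\infty)\qquad\Longrightarrow\qquad y(t)\to0,
\end{equation}
uniformly for bounded $y(t_1)$. This follows from Gronwall's inequality, because $\int_s^t(b_1-c)\le C-\f c2(t-s)$.

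Let $v=1/\rho$ and $\bL w=(\cL u,\Delta\theta)$. With $G=\nu\div u-(P-1)$, the system takes the form
\begin{gather}
\nu D_t(v-1)+(1-G)(v-1)=G+\theta,\label{vol}\\
\pa_tw-v\bL w=q,\qquad q=(q_1,q_2)=(-u\cdot\na u-v\na P,\ v\Psi-T\div u-u\cdot\na\theta).\label{par}
\end{gather}
We shall measure smallness by $\|U\|_*=\|U\|_\infty+\|U\|_{W^{1,3}}$.

\begin{prop}\label{grad}
Under the assumptions of Theorem \ref{main1}, $\|\na u\|_\infty$ is negligible, and $\|U(t)\|_*+\|\na U(t)\|_2\to0$.
\end{prop}
\begin{proof}
All times in this proof are large.

{\it Step 1: Uniform convergence of the density.} By Proposition \ref{bounded}, $\Lambda$ is bounded, and both $X_1$ and the right side of \eqref{second} tend to zero. Hence $Y^{1/2}$ is negligible. By \eqref{ell}, so is $\|(G,\omega,\theta)\|_{W^{1,6}}$, and therefore so is $\|(G,\omega,\theta)\|_\infty$. Applying \eqref{ode} to \eqref{vol} along trajectories, we find $\|v-1\|_\infty\to0$. Since $\nu\div u=G+a+\rho\theta$, the function $b=\|(\div u,\omega)\|_{L^2\cap L^\infty}$ is negligible.

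{\it Step 2: A logarithmic modulus of continuity.} Put
$$\ell(d)=\ln(e+1/d),\qquad[\phi]=\sup_{x\ne y}\ell(|x-y|)^2|\phi(x)-\phi(y)|.$$
Then $[\phi]\lesssim\|\phi\|_{W^{1,6}}$. The Biot-Savart formula gives the standard estimates
\begin{equation}\label{BS}
|u(x)-u(y)|\lesssim b\,|x-y|\,\ell(|x-y|),\qquad\|\na u\|_\infty\lesssim b+[\div u]+[\omega].
\end{equation}
The second one holds because $\int_0^1r^{-1}\ell(r)^{-2}\,dr<\infty$. Let $x(t)$ and $y(t)$ be two distinct trajectories, and let $d=|x-y|$. By \eqref{BS}, $|\f d{dt}\ell(d)|\le|d'|/d\lesssim b\,\ell(d)$. By \eqref{vol}, the function $z=\ell(d)^2|v(x)-v(y)|$ therefore satisfies
$$z'\le\bigl(Cb+C\|G\|_\infty-\nu^{-1}\bigr)z+C\bigl([G]+[\theta]\bigr).$$
It follows from \eqref{ode} that $[v]\to0$. Since $\nu\div u=G+T/v-1$, the function $[\div u]$ is negligible. By \eqref{BS}, so is $\|\na u\|_\infty$.

{\it Step 3: Derivatives.} Differentiating \eqref{vol}, we get
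$$\nu D_t\pa_iv+(1-G)\pa_iv=-\nu\pa_iu\cdot\na v+v\pa_iG+\pa_i\theta.$$
For $p=2,6$ this yields
$$\f d{dt}\|\na v\|_p\le\bigl(C\|\na u\|_\infty+C\|G\|_\infty-\nu^{-1}\bigr)\|\na v\|_p+C\|\na(G,\theta)\|_p.$$
Thus $\|\na a\|_{L^2\cap L^6}\to0$ by \eqref{ode}. From $\cL u=\rho\dot u+\na P$ we then get
$$\|\na^2u\|_2\lesssim X^{\f12}+\|\na a\|_2+\|\theta\|_6\|\na a\|_3\to0.$$
Consequently
$$\|\na q_2\|_2\lesssim\bigl(\|\na u\|_\infty+\|T\|_\infty\bigr)\|\na^2u\|_2+\|\na v\|_6\|\na u\|_6^2+\bigl(\|\na u\|_3+\|u\|_\infty\bigr)\|\na^2\theta\|_2$$
is negligible. The second component of \eqref{par} gives
$$\f12\f d{dt}\|\Delta\theta\|_2^2+\int v|\na\Delta\theta|^2\le\bigl(\|\na v\|_3\|\Delta\theta\|_6+\|\na q_2\|_2\bigr)\|\na\Delta\theta\|_2.$$
As $\|\na v\|_3\to0$, we conclude that $\|\Delta\theta(t)\|_2^2\lesssim\int_{t-1}^t(Y+\|\na q_2\|_2^2)\,ds\to0$.

We have shown that $\|U\|_\infty+\|\na U\|_{L^2\cap L^6}\to0$. By \eqref{entropy}, $\|U\|_2$ is then bounded, so $\|U\|_3\to0$ as well.
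\end{proof}

\subsubsection{The dissipation inequality}
We write the system around the equilibrium as
\begin{equation}\label{lin}
\pa_ta+\div u=N_1,\qquad\pa_tu+\na(a+\theta)-\cL u=N_2,\qquad\pa_t\theta+\div u-\Delta\theta=N_3,
\end{equation}
where
\begin{gather*}
N_1=-\div(au),\qquad N_2=-u\cdot\na u-(vT-1)\na a+(v-1)\cL u,\\
N_3=-u\cdot\na\theta-\theta\div u+(v-1)\Delta\theta+v\Psi.
\end{gather*}
For $k=0,1,2$ and a small constant $\kappa=\kappa(\mu,\lam)>0$, define
$$\cE_k=\int|\xi|^{2k}\Bigl(|\widehat U|^2+\kappa\,\f{\operatorname{Re}(i\xi\hat a\cdot\overline{\hat u})}{1+|\xi|^2}\Bigr)d\xi,\qquad
\cD_k=\int|\xi|^{2k+2}\Bigl(|\widehat w|^2+\f{|\hat a|^2}{1+|\xi|^2}\Bigr)d\xi.$$
Then $\cE_k$ is comparable to $\|\na^kU\|_2^2$. Put $\cE^{(j)}=\sum_{k=j}^2\cE_k$ and $\cD^{(j)}=\sum_{k=j}^2\cD_k$. The quantity $\cD^{(1)}$ is comparable to $\|\na^2U\|_2^2+\|\na^3w\|_2^2$, and $\cD^{(0)}$ to $\|\na a\|_{H^1}^2+\|\na w\|_{H^2}^2$.

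The first-order part of \eqref{lin} is skew-symmetric, and
$$\pa_t\operatorname{Re}(i\xi\hat a\cdot\overline{\hat u})+\tfrac12|\xi|^2|\hat a|^2\le C|\xi|^2(1+|\xi|^2)|\widehat w|^2+|\xi|\bigl(|\widehat N_1||\hat u|+|\widehat N_2||\hat a|\bigr).$$
Hence, for an arbitrary source $N$ in \eqref{lin}, Young's inequality gives
\begin{equation}\label{linest}
\cE_k'+c\cD_k\le C\|N\|_{\dot H^{k-1}}^2+2|\langle\na^kN_1,\na^ka\rangle|.
\end{equation}

\begin{prop}\label{diss}
There is $\eps_*=\eps_*(\mu,\lam)\in(0,\f12)$ such that every strong solution satisfies, as long as $\|U\|_*\le\eps_*$,
\begin{align}
(\cE^{(j)})'+c\cD^{(j)}&\lesssim\|\na u\|_\infty\|\na^2a\|_2^2,\qquad j=0,1,\label{diss1}\\
\cE_2'+c\cD_2&\lesssim\|\na u\|_\infty\|\na^2a\|_2^2+\|\na U\|_{H^1}\cE_2.\label{diss2}
\end{align}
\end{prop}
\begin{proof}
We have the pointwise bounds
\begin{equation}\label{Npt}
\begin{split}
|N|&\lesssim|U|(|\na U|+|\na^2w|)+|\na u|^2,\\
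|\na N|&\lesssim|U|(|\na^2U|+|\na^3w|)+|\na U|(|\na U|+|\na^2w|+|\na u|^2).
\end{split}
\end{equation}
Let $e=\|U\|_\infty+\|\na U\|_3$, so that $e\lesssim\|U\|_*$ and $e\lesssim\|\na U\|_{H^1}$. We use the H\"older and Sobolev inequalities, and $\|\na u\|_{12}^2\lesssim\|u\|_\infty\|\na^2u\|_6$. They give
$$\|N\|_{6/5}^2\lesssim\|U\|_*^2\cD^{(0)},\qquad\|N\|_2\lesssim\|U\|_*\|\na^2U\|_2,\qquad\|\na N\|_2^2\lesssim e^2(\cE_2+\cD_2).$$
In particular $|\langle\na^kN_1,\na^ka\rangle|\lesssim\|U\|_*\cD^{(k)}$ for $k=0,1$. For $k=2$ we integrate the transport term by parts, which is justified by Friedrichs' commutator lemma. We obtain
$$|\langle\na^2N_1,\na^2a\rangle|\lesssim\|\na u\|_\infty\|\na^2a\|_2^2+e\|\na^3u\|_2\|\na^2a\|_2.$$
We insert these bounds in \eqref{linest}, use $L^{6/5}\subset\dot H^{-1}$, and absorb the small multiples of the dissipation.
\end{proof}

\begin{col}\label{cor}
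Under the assumptions of Theorem \ref{main1}, for all large $t$,
\begin{equation}\label{final}
(\cE^{(j)})'+c\cD^{(j)}\le0\quad(j=0,1),\qquad\cE_2'+c\cD_2\lesssim(\cE^{(1)})^{\f12}\cE_2.
\end{equation}
\end{col}
\begin{proof}
Proposition \ref{diss} applies for large $t$, by Proposition \ref{grad}. Since $\cE^{(1)}\lesssim\cD^{(1)}+\|\na U\|_2^2$, it follows from \eqref{diss1} and \eqref{ode} that $\cE^{(1)}\to0$. As $\|\na u\|_\infty\lesssim\|\na^2u\|_{H^1}$, we have
$$\|\na u\|_\infty\|\na^2a\|_2^2\lesssim(\cE^{(1)})^{\f12}(\cE_2+\cD_2)\lesssim(\cE^{(1)})^{\f12}\cD^{(1)}.$$
Now \eqref{final} follows from \eqref{diss1} and \eqref{diss2}.
\end{proof}

\subsection{Frequency splitting and the longtime behavior}
\begin{prop}\label{decayprop}
Under the assumptions of Theorem \ref{main1}, $\|U(t)\|_{H^2}\to0$, and statement (3) of the theorem holds.
\end{prop}
\begin{proof}
{\it Step 1: Convergence.} For $0<r\le1$,
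$$\cD_k\ge\f{r^2}2\Bigl(\|\na^kU\|_2^2-r^{2k}\int_{|\xi|\le r}|\widehat U|^2\,d\xi\Bigr).$$
Take $r^2=K_0/t$ with a large constant $K_0$, and put $B(t)=\int_{|\xi|^2\le K_0/t}|\widehat U(t)|^2\,d\xi$. For large $t$, \eqref{final} gives
\begin{equation}\label{split}
(\cE^{(j)})'+\f5t\cE^{(j)}\lesssim t^{-1-j}B\quad(j=0,1),\qquad\cE_2'+\f5t\cE_2\lesssim t^{-3}B+(\cE^{(1)})^{\f12}\cE_2.
\end{equation}
The linear evolution in \eqref{lin} is a contraction at each frequency. Hence
\begin{equation}\label{low}
B(t)\lesssim\int_{|\xi|^2\le K_0/t}|\widehat U_0|^2\,d\xi+t^{-\f32}\Bigl(\int_0^t\|N\|_1\,ds\Bigr)^2.
\end{equation}
By Proposition \ref{grad}, $v$ and $T$ are bounded for all times. So the first bound in \eqref{Npt} holds for all times, and $\|N\|_1\lesssim(\cE^{(0)}\cD^{(0)})^{1/2}$. By \eqref{final} and the Cauchy-Schwarz inequality, for large $t$,
\begin{equation}\label{dyad}
\int_t^{2t}\|N\|_1\,ds\lesssim t^{\f12}\cE^{(0)}(t).
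\end{equation}
Since $\cE^{(0)}$ is bounded, the last term of \eqref{low} is $O(t^{-1/2})$. Therefore $B\to0$, and \eqref{split} gives $\cE^{(0)}\to0$.

{\it Step 2: Upper bounds.} Let $U_0\in L^1$. The first term on the right of \eqref{low} is then $O(t^{-3/2})$. Thus $B\lesssim t^{-1/2}$, and $\cE^{(0)}\lesssim t^{-1/2}$ by \eqref{split}. Now \eqref{dyad} gives $\int_0^t\|N\|_1\,ds\lesssim\ln t$, so that $B\lesssim t^{-1}$ and $\cE^{(0)}\lesssim t^{-1}$. One more use of \eqref{dyad} gives $\int_0^\infty\|N\|_1\,ds<\infty$, and so $B\lesssim t^{-3/2}$. By \eqref{split}, $\cE^{(j)}\lesssim t^{-3/2-j}$ for $j=0,1$. In particular $(\cE^{(1)})^{1/2}=o(1/t)$. Hence $\cE_2'+\f4t\cE_2\lesssim t^{-9/2}$, and $\cE_2\lesssim t^{-7/2}$. This proves \eqref{decay}.

{\it Step 3: Lower bounds.} By \eqref{cns}, the conserved variables $V=(a,\rho u,\rho\theta+\f12\rho|u|^2)$ solve \eqref{lin} with the source
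$$\Bigl(0,\ -\div(\rho u\otimes u)+\tfrac12\na(\rho|u|^2)-\cL(au),\ \div\bigl(\bS(u)u-(V_3+\rho\theta)u\bigr)-\Delta(V_3-\theta)\Bigr).$$
For $|\xi|\le1$, its Fourier transform is bounded by $C|\xi|\|U\|_{H^1}^2$. Since $\|U\|_{H^1}^2$ is integrable in time, the energy identity at frequency $\xi$ gives
$$|\widehat V(t,\xi)|\ge e^{-C|\xi|^2t}|\widehat V_0(\xi)|-C|\xi|.$$
Moreover $\|V-U\|_1\lesssim\|U\|_2^2\to0$, and $\widehat V_0$ is continuous. If $\widehat V_0(0)\ne0$, it follows that $|\widehat U(t,\xi)|\ge c$ for $|\xi|\le t^{-1/2}$ and large $t$. Plancherel's theorem gives the lower bounds.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
On bounded time intervals, the bounds in (1) and (2) are part of the definition of a strong solution. For large times, (1) follows from Proposition \ref{grad}, and the bound in (2) follows by integrating \eqref{final} with $j=0$. The convergence in (2), and statement (3), are given by Proposition \ref{decayprop}.\qed

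\section{Global-in-time stability}
In this section we prove Theorem \ref{main2}. We compare the two solutions first on a fixed time interval, and then in the region where both are close to equilibrium.

\subsection{Setting of the problem}
We use the standard local theory, which goes back to \cite{Nash,MN2}, in the following form. If $U_0\in H^2$, $\inf\rho_0>0$ and $\inf T_0>0$, then there is a unique strong solution on an interval whose length depends only on $\|U_0\|_{H^2}$ and on these infima.

Let $\bar U$ be the reference solution and $U$ another strong solution. We denote differences by a tilde, so that $\wt U=U-\bar U=(\wt a,\wt w)$. They satisfy
\begin{equation}\label{err}
\left\{\begin{array}{l}
\pa_t\wt a+u\cdot\na\wt a=-\wt u\cdot\na\bar a-\rho\div\wt u-\wt a\div\bar u,\\
\pa_t\wt w-v\bL\wt w=\wt v\,\bL\bar w+\wt q.
\end{array}\right.
\end{equation}
We put $h=\|\na(a,\bar a)\|_{H^1}+\|\na(w,\bar w)\|_{H^2}$. Constants may depend on the bounds for $\bar U$ in Theorem \ref{main1}.

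\subsection{Estimates for the error equations}
\begin{lem}\label{finite}
Suppose that $\|U\|_{W^{1,3}\cap W^{1,4}}+\|v\|_\infty\le K_1$ on a time interval. There are functions $\cF$ and $\wt\cF$, comparable to $\|U\|_{H^2}^2$ and $\|\wt U\|_{H^1}^2$ respectively, such that on this interval
$$\cF'+c\|\na^3w\|_2^2\le C(1+\|\na u\|_\infty^2)\cF,\qquad\wt\cF'+c\|\na^2\wt w\|_2^2\le C(1+h^2)\wt\cF.$$
The constants depend on $U$ only through $K_1$.
\end{lem}
\begin{proof}
We have $|\na q|\lesssim(1+|\na u|)(|\na^2U|+|\na U|^2)$, and so
$$\|\pa_tU\|_2+\|\na q\|_2\lesssim(1+\|\na u\|_\infty)\|U\|_{H^2}.$$
We differentiate \eqref{par} and test with $-\na\bL w$. The term containing $\na v$ is bounded by
$$C\|\na v\|_4\|\na^2w\|_4\|\na^3w\|_2\lesssim\|\na^2w\|_2^{\f14}\|\na^3w\|_2^{\f74}.$$
The continuity equation gives
$$\f d{dt}\|\na^2a\|_2^2\lesssim\|\na u\|_\infty\|\na^2a\|_2^2+\|\na^3u\|_2\|\na^2a\|_2.$$
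By ellipticity and Young's inequality, the first estimate holds for $\cF=\|U\|_2^2+\|\na^2a\|_2^2-\langle\na w,\bL\na w\rangle$.

The right side of the first equation in \eqref{err} has $H^1$ norm at most $C\|\wt w\|_{H^2}+Ch\|\wt a\|_{H^1}$. The right side of the second is bounded pointwise by
$$C|\wt U|\bigl(|\na\bar U|+|\na\bar u|^2+|\na^2\bar w|\bigr)+C\bigl(1+|\na u|+|\na\bar u|\bigr)|\na\wt U|,$$
so its $L^2$ norm is at most $C(1+h)\|\wt U\|_{H^1}$. We take the $H^1$ product of the first equation with $\wt a$, and test the second with $\wt w-\bL\wt w$. This gives the second estimate for $\wt\cF=\|\wt a\|_{H^1}^2+\|\wt w\|_2^2-\langle\wt w,\bL\wt w\rangle$.
\end{proof}

Let $\wt\cE$ and $\wt\cD$ be the quantities $\cE_0+\cE_1$ and $\cD_0+\cD_1$ formed with $\wt U$. They are comparable to $\|\wt U\|_{H^1}^2$ and $\|\na\wt a\|_2^2+\|\na\wt w\|_{H^1}^2$.

\begin{lem}\label{infinite}
There is $\eps_1\in(0,\eps_*]$ such that $\wt\cE'+c\wt\cD\le Ch^2\wt\cE$ as long as $\|U\|_*+\|\bar U\|_*\le\eps_1$.
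\end{lem}
\begin{proof}
The difference solves \eqref{lin} with the source $\wt N=N-\bar N$, and
$$|\wt N|\lesssim|\wt U|\bigl(|\na\bar U|+|\na\bar u|^2+|\na^2\bar w|\bigr)+|U|\bigl(|\na\wt U|+|\na^2\wt w|\bigr)+\bigl(|\na u|+|\na\bar u|\bigr)|\na\wt u|.$$
The factor multiplying $|\wt U|$ has norm at most $Ch$ in $L^2\cap L^3$. Hence
$$\|\wt N\|_{L^{6/5}\cap L^2}\lesssim h\wt\cE^{\f12}+\eps_1\wt\cD^{\f12}.$$
Next, $\wt N_1=-u\cdot\na\wt a-\wt u\cdot\na\bar a-a\div\wt u-\wt a\div\bar u$. After integrating the transport term by parts, we get
$$|\langle\na\wt N_1,\na\wt a\rangle|\lesssim\bigl(h\|\na\wt a\|_2+h\|\wt u\|_\infty+\eps_1\|\na^2\wt u\|_2\bigr)\|\na\wt a\|_2\lesssim h(\wt\cE\wt\cD)^{\f12}+\eps_1\wt\cD.$$
The same bound holds for $|\langle\wt N_1,\wt a\rangle|\le\|\wt N_1\|_{6/5}\|\wt a\|_6$. The lemma follows from \eqref{linest} with $k=0,1$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
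By Theorem \ref{main1} there is $t_1$ such that $\|\bar U(t)\|_*\le\eps_1/3$ for $t\ge t_1$. Choose $\beta\in(0,1)$ so small that $\|\wt U\|_{W^{1,3}\cap W^{1,4}}\le\beta$ implies
$$\|\wt U\|_*\le\eps_1/3,\qquad\rho\ge\tfrac12\inf\bar\rho,\qquad T\ge\tfrac12\inf\bar T.$$
Let $\eps=\|\wt U_0\|_{H^1}$. We shall use the interpolation inequalities
\begin{equation}\label{interp}
\|\wt U\|_{W^{1,3}\cap W^{1,4}}\lesssim\|\wt U\|_{H^1}^{\f14}\|\wt U\|_{H^2}^{\f34},\qquad\|\na\wt u\|_\infty^2\lesssim\|\na^2\wt u\|_2\|\na^3\wt u\|_2.
\end{equation}
For small $\eps_0$ we have $\|\wt U_0\|_{W^{1,3}\cap W^{1,4}}\le\beta/2$, so the local theory applies. Let $[0,t^*)$ be the largest interval on which the solution exists and satisfies
\begin{equation}\label{boot2}
\|\wt U(t)\|_{W^{1,3}\cap W^{1,4}}\le\beta,\qquad\int_0^t\|\na\wt u\|_\infty^2\,ds\le1.
\end{equation}
Below, constants are independent of $\eps$ and $t^*$.

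By \eqref{boot2} and Theorem \ref{main1}(2), $\int_0^{t^*}\|\na u\|_\infty^2\,dt\le C$. For $t\le t_1$ we use the first estimate of Lemma \ref{finite}. For $t\ge t_1$, \eqref{diss1} and Young's inequality give $(\cE^{(0)})'+c\cD^{(0)}\lesssim\|\na u\|_\infty^2\cE^{(0)}$. Gronwall's inequality yields
\begin{equation}\label{H2}
\sup_{t<t^*}\|U(t)\|_{H^2}^2+\int_0^{t^*}h^2\,dt\le C.
\end{equation}
Now we use the second estimate of Lemma \ref{finite} for $t\le t_1$, and Lemma \ref{infinite} for $t\ge t_1$. We obtain
\begin{equation}\label{lip}
\sup_{t<t^*}\|\wt U(t)\|_{H^1}^2+\int_0^{t^*}\|\na^2\wt w\|_2^2\,dt\le C\eps^2.
\end{equation}
By \eqref{interp}, \eqref{H2} and \eqref{lip}, the two quantities in \eqref{boot2} are at most $C\eps^{1/4}$ and $C\eps$. For small $\eps_0$ this strictly improves \eqref{boot2}. In view of \eqref{H2} and the local theory, $t^*=\infty$. The stability estimate follows from \eqref{lip}. By \eqref{H2}, $\rho$ and $T$ are bounded, so \eqref{Ass} holds.\qed

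\end{document}
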